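\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 1}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm{d}}

\title[Algebraic string bracket by evaluation]{Algebraic string bracket by evaluation at a Maurer-Cartan element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{String bracket, Cyclic cohomology, Maurer-Cartan element, Twisting cochain}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abbaspour, Tradler and Zeinalian that the algebraic string bracket of a symmetric algebra maps to the Poisson bracket on its Maurer-Cartan moduli space. The proof uses only cochains. It rests on one lemma, obtained by substituting a Maurer-Cartan element for the universal twisting cochain. The same argument covers cyclic $A_\infty$ algebras.
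\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Goldman \cite{Gold} found that the trace of holonomy carries his bracket of curves on a surface to the Poisson bracket of functions of flat connections. Chas and Sullivan \cite{CS} extended the bracket to manifolds of any dimension, and Abbaspour and Zeinalian \cite{AZ} extended the holonomy theorem along with it. Both sides have algebraic counterparts for a differential graded algebra $A$ with a suitable trace. One is Menichi's bracket \cite{Men1,Men2} on the negative cyclic cohomology $HC_-^\bullet(A)$. The other is the Poisson bracket on the moduli space $\MC$ of odd solutions of $da+a^2=0$, a Hamiltonian reduction studied by Gan and Ginzburg \cite{GG}.

Abbaspour, Tradler and Zeinalian \cite{ATZ} attached to a class $\alpha$ the function $\rho(\alpha)$ whose value at $a$ is the value of $\alpha$ on $\sum_n 1\otimes a^{\otimes n}$, and proved the following.

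\begin{thm}[\cite{ATZ}]\label{main}
For a symmetric algebra $A$, the map $\rho:HC_-^{2\bullet}(A)\to\mathcal O(\MC)$ is well defined and is a homomorphism of Lie algebras.
\end{thm}

Their proof constructs classes in Hochschild and negative cyclic homology, checks gauge invariance by a computation with chains, and then passes to cochains to find the Hamiltonian vector fields. We know of no other proof in this generality. Among related results, Cho and Lee \cite{CL} prove gauge invariance for a potential corresponding to $\rho$. Berest, Chen, Eshmatov and Ramadoss \cite{BCER} use cofibrant resolutions to obtain bracket-preserving trace maps into representation homology, and Brav and Rozenblyum \cite{BR} lift the string bracket to the chain level for Calabi-Yau categories.

Our purpose is to show that the homological half of the proof can be omitted, and that the remaining verifications with differentials and products reduce to one substitution. The Hochschild differential is a twisted differential, just like the operator $d_a=d+[a,\cdot\,]$ that describes the tangent spaces of $\MC$. The twist is by the universal twisting cochain $\tau$. Setting all inputs of a cochain equal to $a$ preserves products and sends $\tau$ to $a$, so it turns the Hochschild differential into $d_a$, for every coefficient bimodule at once. This is Lemma \ref{eval}. The theorem follows by differentiating $\rho(\alpha)$ once.

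The ingredients are known. The treatment of cochains as a convolution algebra on the bar construction follows Quillen \cite{Q}; see Negron \cite{N} for the Hochschild complex as a twisted convolution algebra. Writing the Maurer-Cartan equation as the closedness of $\sum_n a^{\otimes n}$ is familiar from \cite{FOOO}. The relation between the derivative of $\rho(\alpha)$ and Connes' operator, and the formula for the Hamiltonian vector field, are due to \cite{ATZ}, with antecedents in \cite{Gold,AZ} and in the cyclic derivatives of \cite{K}. We claim only the shorter derivation.

Sections \ref{bracket} and \ref{moduli} contain the definitions needed to state the theorem, and Section \ref{liemap} contains the whole proof. Section \ref{comparison} lists the steps that have been removed, and Section \ref{infty} treats $A_\infty$ algebras.

\textbf{Notation:} $k$ is a field, for instance $\mathbb R$ or $\mathbb C$. Differentials have degree $+1$, although only the parity of degrees will matter. The value of a functional $\lambda$ on $x$ is written $\langle\lambda,x\rangle$.

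\section{The bracket on $HC_-^\bullet(A)$}\label{bracket}

In this section we set up the source of $\rho$, with signs given by the Koszul rule. The complexes are the standard ones; see \cite{GJP,L}.

\begin{defn}\label{cochains}
Let $(A,d)$ be a unital differential graded algebra. Let $T=\bigoplus_{n\geq0}(sA)^{\otimes n}$ be the span of the words $w=[x_1|\cdots|x_n]$, in which a letter $x\in A$ counts with degree $|x|-1$. Writing $\epsilon_i$ for the degree of $[x_1|\cdots|x_i]$, the bar differential is
$$
bw=-\sum_{i=1}^{n}(-1)^{\epsilon_{i-1}}[\cdots|dx_i|\cdots]-\sum_{i=1}^{n-1}(-1)^{\epsilon_i}[\cdots|x_ix_{i+1}|\cdots].
$$
A \emph{cochain} with values in a differential graded bimodule $M$ is a linear map $f:T\to M$ that vanishes on all sufficiently long words. (Such cochains pair with the direct product chain complex of \cite{ATZ}. For cochains of unbounded length see Remark \ref{unbounded}.) If one of $f,g$ takes values in $A$, their cup product is
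$$
(f\cup g)(w)=\sum_{w=w_1w_2}(-1)^{|g||w_1|}f(w_1)\,g(w_2).
$$
The \emph{universal twisting cochain} $\tau:T\to A$ sends $[x]$ to $x$ and words of other lengths to $0$. In terms of $\tau$, the Hochschild differential is
\begin{equation}\label{delta}
\delta f=d\circ f-(-1)^{|f|}f\circ b+\tau\cup f-(-1)^{|f|}f\cup\tau .
\end{equation}
A cochain is \emph{normalized} if it vanishes on every word containing the letter $1$. The normalized cochains form a complex $\bar C^\bullet(A,M)$, with cohomology $HH^\bullet(A,M)$.
\end{defn}

\begin{defn}\label{cyclic}
The graded dual $A^*$ is a differential graded bimodule by
\begin{equation}\label{dual}
\begin{gathered}
\langle d\lambda,x\rangle=-(-1)^{|\lambda|}\langle\lambda,dx\rangle,\\
\langle\lambda y,x\rangle=\langle\lambda,yx\rangle,\qquad
\langle y\lambda,x\rangle=(-1)^{|y|(|\lambda|+|x|)}\langle\lambda,xy\rangle .
\end{gathered}
\end{equation}
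Let $N$ send a word of length $n$ to the sum of its $n$ cyclic rotations, with Koszul signs. Connes' operator on $\bar C^\bullet(A,A^*)$ is
\begin{equation}\label{connes}
\langle (B^*\phi)(w),x\rangle=(-1)^{|\phi|+|w|}\langle\phi(N[w|x]),1\rangle .
\end{equation}
It has square zero and anticommutes with $\delta$. The negative cyclic cohomology $HC_-^\bullet(A)$ is the cohomology of the finite sums $\alpha=\sum_{i\geq0}\alpha_iv^{-i}$ under $\delta+vB^*$. Here $\alpha_i\in\bar C^\bullet(A,A^*)$, the variable $v$ is even, and positive powers of $v$ are set to zero. We need the two maps
\begin{align*}
I&:HH^\bullet(A,A^*)\to HC_-^\bullet(A), & I[\phi]&=[\phi\, v^0],\\
\B&:HC_-^\bullet(A)\to HH^\bullet(A,A^*), & \B[\alpha]&=[B^*\alpha_0].
\end{align*}
\end{defn}

\begin{defn}\label{symmetric}
Let $\tr:A\to k$ be an even linear map with $\tr(dx)=0$ and $\tr(xy)=(-1)^{|x||y|}\tr(yx)$. Put $\omega(x,y)=\tr(xy)$, and regard $\omega$ also as the bimodule map $A\to A^*$, $x\mapsto\omega(x,\cdot\,)$. We call $A$ \emph{symmetric} if $f\mapsto\omega\circ f$ induces an isomorphism $HH^\bullet(A,A)\to HH^\bullet(A,A^*)$.

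For an even cocycle $\alpha$ there is then an odd cocycle $f_\alpha\in\bar C^\bullet(A,A)$, unique up to a coboundary, such that
\begin{equation}\label{falpha}
[\omega\circ f_\alpha]=\B[\alpha]=[B^*\alpha_0].
\end{equation}
The \emph{string bracket} on the even part $HC_-^{2\bullet}(A)$ is
\begin{equation}\label{string}
\{[\alpha],[\beta]\}=I\,[\omega\circ(f_\alpha\cup f_\beta)].
\end{equation}
\end{defn}

This is the bracket written $I(\B\alpha\sqcup\B\beta)$ in \cite[Section 2]{ATZ}, where the above isomorphism is used to define $\sqcup$. There $\omega$ is also required to be a quasi-isomorphism, and $HH^\bullet(A,A^*)$ to be a BV algebra, which makes \eqref{string} a Lie bracket \cite[Proposition 25]{Men2}. Neither requirement is needed to show that $\rho$ preserves brackets. The evenness of $\tr$ is implicit in \cite{ATZ}: for an odd trace, $\omega$ vanishes on $A^{odd}\times A^{odd}$ and the bracket of two even classes is odd.

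\section{Maurer-Cartan elements}\label{moduli}

In this section we describe the target of $\rho$, following \cite{GG} and \cite[Section 3]{ATZ}.

\begin{defn}
Let $MC=\{a\in A^{odd}\mid da+a^2=0\}$, and let $\mathcal O(MC)$ consist of the restrictions to $MC$ of polynomial functions on $A^{odd}$. Since $MC$ need not be reduced, its points may have coefficients in any commutative $k$-algebra. All maps are extended linearly over the coefficients, which we omit from the notation.

A point $a\in MC$ twists the differential of any bimodule $M$ to
$$
d_am=dm+am-(-1)^{|m|}ma .
$$
For $y\in A^{odd}$ and $t^2=0$, the element $a+ty$ lies in $MC$ exactly when $d_ay=0$. Such $y$ are the \emph{tangent vectors} at $a$, and the derivative of $\psi\in\mathcal O(MC)$ is given by $\psi(a+ty)=\psi(a)+t\,\dd\psi_a(y)$. An element $x\in A^{even}$ acts through the gauge vector field $[x,a]-dx=-d_ax$. The ring $\mathcal O(\MC)$ consists of the invariant functions, that is, those with $\dd\psi_a(d_ax)=0$ for all $a\in MC$ and $x\in A^{even}$.
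\end{defn}

\begin{defn}
A \emph{Hamiltonian vector field} of $\psi\in\mathcal O(\MC)$ is a tangent vector $X^\psi_a$, depending polynomially on $a$, such that $\dd\psi_a(y)=\omega(X_a^\psi,y)$ for all tangent vectors $y$ at $a$. The \emph{Poisson bracket} of two functions with Hamiltonian vector fields is
$$
\{\psi,\chi\}(a)=\omega(X^\psi_a,X^\chi_a).
$$
It equals both $\dd\psi_a(X_a^\chi)$ and $-\dd\chi_a(X_a^\psi)$, so it does not depend on the choice of either field.
\end{defn}

\section{The Lie map}\label{liemap}

In this section we define $\rho$ and prove Theorem \ref{main}. Odd elements of $A$ are even as letters, so they produce no Koszul signs inside a word.

\begin{defn}
For $a\in MC$ let $a^{(n)}$ denote the letter $a$ repeated $n$ times, and let $e_a=\sum_{n\geq0}[a^{(n)}]$. For a cochain $f$, the value $f(e_a)$ is a finite sum, is polynomial in $a$, and has the parity of $f$. For $\alpha=\sum_i\alpha_iv^{-i}$ put
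$$
\rho(\alpha)(a)=\langle\alpha_0(e_a),1\rangle .
$$
\end{defn}

\begin{lem}\label{eval}
For $a\in MC$ and cochains with values in any bimodule,
$$
(f\cup g)(e_a)=f(e_a)\,g(e_a),\qquad (\delta f)(e_a)=d_a\big(f(e_a)\big).
$$
In particular, for $\phi\in\bar C^\bullet(A,A^*)$ and $x\in A$,
\begin{equation}\label{adjoint}
\langle(\delta\phi)(e_a),x\rangle=-(-1)^{|\phi|}\langle\phi(e_a),d_ax\rangle .
\end{equation}
\end{lem}

\begin{proof}
Both sides of the first identity are $\sum_{p,q}f[a^{(p)}]\,g[a^{(q)}]$. Moreover,
$$
\tau(e_a)=a,\qquad be_a=-\sum_{p,q\geq0}[a^{(p)}|\,da+a^2\,|a^{(q)}]=0 .
$$
So \eqref{delta}, evaluated on $e_a$, is the second identity. Finally, \eqref{dual} gives $\langle d_a\lambda,x\rangle=-(-1)^{|\lambda|}\langle\lambda,d_ax\rangle$, whence \eqref{adjoint}.
\end{proof}

\begin{mainthm}
For a symmetric algebra $A$, the map $\rho:HC_-^{2\bullet}(A)\to\mathcal O(\MC)$ is well defined and is a homomorphism of Lie algebras.
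\end{mainthm}

\begin{proof}
If $\alpha$ is the coboundary of $\gamma$, then $\alpha_0=\delta\gamma_0+B^*\gamma_1$. The first term contributes nothing to $\rho(\alpha)$ by \eqref{adjoint}, since $d_a1=0$. The second contributes nothing by \eqref{connes}, since $\gamma_1$ is normalized. Thus the linear map $\rho$ descends to cohomology.

Let $\alpha$ be an even cocycle and $y$ a tangent vector at $a$. The coefficient of $t$ in $[(a+ty)^{(n+1)}]$ is the sum of the rotations of $[a^{(n)}|y]$. Hence
\begin{equation}\label{key}
\dd\rho(\alpha)_a(y)=\langle(B^*\alpha_0)(e_a),y\rangle=\omega\big(f_\alpha(e_a),y\big).
\end{equation}
The first equality is \eqref{connes}. The second follows from \eqref{adjoint}, because $B^*\alpha_0-\omega\circ f_\alpha$ is a coboundary by \eqref{falpha} and $d_ay=0$.

For $y=d_ax$ the middle term of \eqref{key} vanishes by \eqref{adjoint}, as $B^*\alpha_0$ is a cocycle. So $\rho(\alpha)\in\mathcal O(\MC)$. By Lemma \ref{eval} the odd element $f_\alpha(e_a)$ is $d_a$-closed, so \eqref{key} says that it is a Hamiltonian vector field of $\rho(\alpha)$. By \eqref{string} and Lemma \ref{eval}, we conclude that
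\[
\rho(\{\alpha,\beta\})(a)=\tr\big((f_\alpha\cup f_\beta)(e_a)\big)=\omega\big(f_\alpha(e_a),f_\beta(e_a)\big)=\{\rho(\alpha),\rho(\beta)\}(a).\qedhere
\]
\end{proof}

\begin{rem}\label{unbounded}
One may instead admit cochains of unbounded length. Then every quasi-isomorphism $\omega$ induces an isomorphism on Hochschild cohomology, but $\rho(\alpha)$ becomes a power series. The proof applies unchanged to points $a$ with coefficients in a nilpotent ideal, for which $e_a$ is a finite sum. This gives the theorem as an identity of formal functions. The proof also applies when the series terminate for degree reasons, for instance when $A$ lives in degrees $0,\dots,m$ and $a$ has no component of degree one.
\end{rem}

\section{Comparison with the original proof}\label{comparison}

In this section we record what has become of the steps of \cite[Section 4]{ATZ}. Four facts are established separately there, two about chains and two about cochains.
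\begin{itemize}
\item The chain $\sum_n1\otimes a^{\otimes n}$ is a cycle.
\item The chain $\sum_n d_ax\otimes a^{\otimes n}$ is a boundary. This is the core of the lemma on gauge invariance.
\item The proposed Hamiltonian vector field is tangent to $MC$.
\item The pairing of a cup product with the first chain is the trace of a product.
\end{itemize}
Lemma \ref{eval} replaces all four, and the only cancellation in its proof is the Maurer-Cartan equation itself. It also justifies a step left implicit in \cite{ATZ}, the replacement of $B^*\alpha_0$ by the merely cohomologous cochain $\omega\circ f_\alpha$.

As a result we need neither the Hochschild and negative cyclic chain complexes, nor their exact sequence, nor their pairing with cohomology. Gauge invariance and the Hamiltonian vector field are both read off from \eqref{key}. The appeal to non-degeneracy of $\omega$ at the point $a$ also disappears, and singular points of $\MC$ need no separate attention.

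\section{The $A_\infty$ case}\label{infty}

In this section we prove the extension to $A_\infty$ algebras stated in \cite[Section 6]{ATZ}. Only one further observation is required: the trace kills the higher products.

\begin{defn}
Let $(A,\{\mu_n\}_{n\geq1})$ be a strictly unital $A_\infty$ algebra. For the Maurer-Cartan equation to make sense, assume that $\mu_n=0$ for large $n$, or work formally as in Remark \ref{unbounded}. Collect the operations, with their suspension signs, into one map $\mu:T\to A$, so that $\mu[x]=\mu_1(x)$ and $\mu[x|y]=(-1)^{|x|-1}\mu_2(x,y)$. For $f,g$ with values in $A$ and $\phi$ with values in $A^*$, the operations of Definition \ref{cochains} become
\begin{align*}
bw&=-\sum\pm[w_1|\mu(w_2)|w_3],\\
(\delta f)(w)&=\sum\pm\mu[w_1|f(w_2)|w_3]-(-1)^{|f|}f(bw),\\
\langle(\delta\phi)(w),x\rangle&=-(-1)^{|\phi|}\Big(\sum\pm\langle\phi(w_2),\mu[w_3|x|w_1]\rangle+\langle\phi(bw),x\rangle\Big),\\
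(f\cup g)(w)&=\sum\pm\mu[w_1|f(w_2)|w_3|g(w_4)|w_5].
\end{align*}
The sums run over the decompositions of $w$ into consecutive subwords. Every Koszul sign $\pm$ is $+$ when the letters of $w$ lie in $A^{odd}$ and, in the last line, $f$ and $g$ are odd.

Let $\tr$ be an even functional for which $\omega(x,y)=\tr\,\mu_2(x,y)$ is graded symmetric and cyclic, that is,
\begin{equation}\label{cyc}
\omega(\mu_n(x_1,\dots,x_n),x_0)=\pm\,\omega(\mu_n(x_0,\dots,x_{n-1}),x_n)
\end{equation}
with the Koszul sign. As before, assume that $\omega$ induces an isomorphism on Hochschild cohomology. Put
$$
MC=\{a\in A^{odd}\mid\mu(e_a)=0\},\qquad d_ax=\sum_{p,q\geq0}\mu[a^{(p)}|x|a^{(q)}].
$$
The gauge directions are again the vectors $d_ax$ with $x$ even, and $B^*$, $\rho$ and the two brackets are defined by the same formulas as above.
\end{defn}

\begin{thm}
For such an $A_\infty$ algebra, $\rho:HC_-^{2\bullet}(A)\to\mathcal O(\MC)$ is well defined and preserves brackets.
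\end{thm}

\begin{proof}
The equation $\mu(e_a)=0$ gives $be_a=0$. Evaluating the two formulas for $\delta$ on $e_a$ therefore yields $(\delta f)(e_a)=d_a(f(e_a))$ and \eqref{adjoint}. Strict unitality gives $d_a1=a-a=0$. Together with \eqref{cyc} it also gives, for $n\geq3$,
$$
\tr\,\mu_n(x_1,\dots,x_n)=\omega(\mu_n(x_1,\dots,x_n),1)=\pm\,\omega(\mu_n(1,x_1,\dots,x_{n-1}),x_n)=0 .
$$
Hence, for odd $f$ and $g$,
$$
\tr\big((f\cup g)(e_a)\big)=\sum_{p,q,r\geq0}\tr\,\mu[a^{(p)}|f(e_a)|a^{(q)}|g(e_a)|a^{(r)}]=\omega\big(f(e_a),g(e_a)\big).
$$
These are all the consequences of Lemma \ref{eval} used in the proof of Theorem \ref{main}, so that proof applies word for word.
\end{proof}

In \cite[Section 6]{ATZ} the solutions are taken in $A^1$ and the gauge parameters in $A^0$. Suppose accordingly that $A$ is non-negatively graded and that $\tr$ is supported on $A^2$, so that $\omega$ pairs $A^1$ with itself. Then $d_a$ is homogeneous for $a\in A^1$, and $\omega$ sees only the degree one components of odd elements. That version therefore follows by taking the degree one component of $f_\alpha(e_a)$ as the Hamiltonian vector field.

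\end{document}
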